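\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{1cm}
\textbf{\Large Recurrent inflation in a nonlinearly stable cyclic universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
Inflation can recur in a cyclic universe only if the cycle survives its own perturbations. It was recently proposed that two kinetically coupled scalar fields might produce inflation after every bounce, but no such solution was given. Here we construct these solutions in a closed universe. We use general relativity and a positive potential, so the dominant energy condition holds throughout. Each cycle is an enlarged copy of the previous one. It can contain any prescribed finite expansion history with $-1<w<1$, and hence any number of inflationary e-foldings. We prove that the cycle is an attractor of the full nonlinear Einstein--scalar field equations, with no symmetry assumed: all sufficiently close initial data evolve into future complete spacetimes that bounce and inflate infinitely often. Within the class of cycles considered, positive curvature, growth from cycle to cycle and a bending two-field trajectory are all necessary.
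\end{abstract}
\end{titlepage}

Whether the expansion of the universe happens once or many times is a question as old as relativistic cosmology. Friedmann's closed solutions already described a world that expands and recollapses \cite{friedmann}, and Tolman argued that entropy production would make successive cycles grow \cite{tolman}. The singularity theorems later showed that, under the strong energy condition, a collapse generically ends in a singularity \cite{hp}. Inflation \cite{starobinsky,guth} violates this condition, and in a closed universe the same violation permits a smooth bounce. The ingredients of a cyclic inflationary universe are therefore present in ordinary gravity. The difficulty is stability, since a disturbance that is slightly amplified in one cycle has infinitely many cycles in which to grow.

One approach assigns the bounce to new physics. In the model of Steinhardt and Turok \cite{st} it is a brane collision, and a period of accelerated expansion makes the cycle an attractor. Felder et al.\ added a stage of inflation to this scenario \cite{felder}. Growing cycles driven by a scalar field were studied in \cite{kanekar}, and cycles in which the scale factor grows by a fixed factor were proposed in \cite{is}. Recently, cycles containing inflation were obtained on a brane with a timelike extra dimension, provided that the shear is strongly suppressed \cite{sengupta}. These models show how net expansion can remove the debris of earlier cycles, but each needs a bounce mechanism beyond general relativity with ordinary matter.

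A second approach relies on positive spatial curvature. A closed universe with a massive scalar field can bounce forever, although such solutions are expected to have measure zero \cite{page}. There are quasi-cyclic solutions that eventually give way to inflation \cite{matsui}, and complete solutions with one bounce followed by inflation \cite{easson}. The strongest stability result known to us is that of Graham, Horn, Rajendran and Torroba \cite{graham}. Their oscillating universes are supported by a negative cosmological constant and networks of defects, and are linearly stable when the parameters avoid a dense set of resonances. They contain no slow-roll inflation, and their nonlinear stability was left open.

Our starting point is the proposal of Kanabar, Khlopov and Nov\'ak \cite{kkn}, in which one scalar field governs the cycles and another drives inflation after each bounce. They give an action, the flat background equations and a qualitative mechanism, and they quote the spectral index $n_s\simeq1-2/N_{\rm CMB}$. They do not exhibit a cyclic solution. We show that their action has such solutions when space is closed, and that these solutions attract all nearby solutions, homogeneous or not. We know of no earlier proof of this property for a perpetually bouncing universe obeying the dominant energy condition.\\

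In units with $8\pi G=1$, the action of \cite{kkn} is
\begin{equation}
S=\int\sqrt{-g}\Big[\frac R2-\frac12G_{IJ}\partial_\mu\Phi^I\partial^\mu\Phi^J-V-\beta^4(\phi)(\rho_M+\rho_R)\Big],\quad
G=d\phi^2+d\varphi^2+b\,d\phi\,d\varphi .
\end{equation}
The field-space metric $G$ is positive definite when $|b|<2$. In a flat universe one then has
\[
\dot H=-\tfrac12\big(\dot\phi^2+\dot\varphi^2+b\dot\phi\dot\varphi\big)-\tfrac12\beta^4\big(\rho_M+\tfrac43\rho_R\big)\le0,
\]
and negative curvature adds a further negative term. This is the familiar obstruction to a smooth bounce, so we take space to be $S^3$. We set $\rho_M=\rho_R=0$ for now and return to matter later.

Put $x=(\phi+\varphi)/2$ and $y=(\phi-\varphi)/2$, and let $b$ be any smooth function of $y$ with $\sup|b|<2$. Then
\[
G=(2+b)\,dx^2+(2-b)\,dy^2 .
\]
Translations in $x$ are isometries of $G$, and the lines of constant $x$ are geodesics. The field $x$ will count the cycles and $y$ will be the inflaton. When $b$ is constant, the construction works equally with $(\phi,\varphi)$ in place of $(x,y)$, which gives the fields the roles intended in \cite{kkn}.

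The background metric is $a(\eta)^2\bar g$, where $\bar g=-d\eta^2+\gamma$ and $\gamma$ is the unit metric on $S^3$. Let $h=a'/a$, let $\sigma$ be arclength along the field trajectory $\Phi_0(\eta)$, and put $P=\sigma'^2/2$. The unit tangent $e$ and unit normal $\nu$ define the turn rate $\omega$ by $De/d\eta=\omega\nu$. The background equations are
\begin{equation}\label{bg}
\begin{gathered}
3(1+h^2)=P+a^2V,\qquad h'=1+h^2-P,\\
\sigma''+2h\sigma'+a^2V_{;e}=0,\qquad a^2V_{;\nu}=-\sigma'\omega .
\end{gathered}
\end{equation}
The equation of state $w$ is measured by
\[
\epsilon=\tfrac32(1+w)=\frac{P}{1+h^2}=1-(\arctan h)' ,
\]
and the scale factor accelerates exactly when $\epsilon<1$. By a \emph{history} we mean any smooth function $h$ on a compact interval with $0<\epsilon<3$. A history may contain a contraction by any factor, a bounce, any amount of inflation, and stages that expand like radiation, matter or dark energy.

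\begin{theorem}
Let $b(y)$ be smooth with $\sup|b|<2$, and let a history be given. There are numbers $L,\Delta>0$ and $\lambda>1$, a smooth potential $V>0$ with
\begin{equation}\label{sym}
V(x+\Delta,y)=\lambda^{-2}V(x,y),
\end{equation}
and a solution of \eqref{bg}, defined for all $\eta$, with the following properties.

\emph{(i)} It satisfies $a(\eta+L)=\lambda a(\eta)$ and $\Phi_0(\eta+L)=\Phi_0(\eta)+(\Delta,0)$. Every period contains a turnaround, a bounce and the given history, and $x$ is constant during the history.

\emph{(ii)} There are an integer $m_*$ and constants $\delta_0,c,C>0$ such that the following holds. Take smooth Einstein--scalar field data on $S^3$ that satisfy the constraints and lie within $\delta\le\delta_0$ of the background data at $\eta=0$ in $H^{m_*}\times H^{m_*-1}$. Their future development is $[0,\infty)\times S^3$, with
\[
g=a^2(\bar g+u),\qquad\Phi=\Phi_0+v,\qquad |(u,v)|_{C^2}\le C\delta e^{-c\eta}\ \text{ at time }\eta ,
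\]
and it is future causally geodesically complete.
\end{theorem}

In the perturbed spacetime, the local value of $aH$ differs from $h$ by $O(\delta e^{-c\eta})$. The whole of space therefore contracts and expands again in every cycle, and the number of inflationary e-foldings converges to the prescribed one. Admissible data without symmetry are plentiful. One may take any metric near the background one, keep the fields and a pure-trace extrinsic curvature constant, and solve the Hamiltonian constraint for the field velocity.

The mechanism is as follows. Each cycle has an \emph{active stage}, which contains the history and amplifies perturbations by a bounded factor. It is followed by a \emph{coasting stage} with constant $h$, which damps them for as long as we choose. The resulting spacetime is discretely self-similar in the sense familiar from critical collapse \cite{gundlach}. With one field, the closed coasting solution is a saddle \cite{halliwell}, and it is here that the second field is needed. Scaling solutions along non-geodesic trajectories are known from \cite{sonner,tolley}, and we use one to remove this instability.

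We first choose the coasting stage. The line $y=y_0$ has constant geodesic curvature, equal up to sign to
\[
\kappa(y_0)=\frac{b_{,y}}{2(2+b)\sqrt{2-b}}\bigg|_{y=y_0}.
\]
If the fields move along it with $h\equiv h_0$, then $P=1+h_0^2$ and $\omega^2=2\kappa^2(1+h_0^2)$. There are two cases.

\emph{Case I: $b$ is not constant.} The function $\kappa$ is continuous, is not identically zero, and is the derivative of a bounded function. It therefore takes a value with $0<|\kappa|\le1/2$. We choose such a $y_0$ and set $h_0^2=\kappa^{-2}-1\ge3$, so that $\omega^2=2$.

\emph{Case II: $b$ is constant.} We choose any $y_0$ and set $h_0=3/2$. Here $\omega=0$.

Next we build the active stage. The condition $0<\epsilon<3$ says that $-2<(\arctan h)'<1$, so any two values of $h$ can be joined. Extend the history to a compact interval $I$ so that $h<0$ somewhere and $h=h_0$ near both ends. Choose a smooth arc in field space that coincides with the line $y=y_0$ near its ends and contains a segment of constant $x$ of length $\int_I\sqrt{2P}\,d\eta$. We require $x$ to increase strictly along the rest of the arc. The fields traverse the segment during $I$, and the rest of the arc with $h=h_0$. This takes a time $0\le\eta\le L_0$. They then coast along $y=y_0$ for a time $T$.

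Put $L=L_0+T$, let $\Delta$ be the total increase of $x$, and continue periodically. The trajectory is an embedded curve, and $\lambda=\exp\int_0^Lh\,d\eta$ exceeds $1$ for large $T$.

The potential is now reconstructed from the solution, as in \cite{ellis}. Let $\mu(\eta)$ be a smooth periodic function equal to $5$ in the coasting stage, and let $K$ be the Gaussian curvature of $G$. In Fermi coordinates $(\sigma,z)$ about the trajectory, set $V=V_0(\sigma)+V_1(\sigma)z+\frac12V_2(\sigma)z^2$ with
\begin{equation}\label{pot}
a^2V_0=(3-\epsilon)(1+h^2),\qquad a^2V_1=-\sigma'\omega,\qquad a^2V_2=\mu-3\omega^2-\sigma'^2K .
\end{equation}
The first, second and fourth equations of \eqref{bg} hold by construction, and the third follows by differentiating the first. The function $\lambda^{2x/\Delta}V$ is defined near an embedded closed curve on the cylinder $x\sim x+\Delta$, and is positive on that curve. After shrinking the neighbourhood, we extend it to a smooth positive function on the cylinder. This gives \eqref{sym} and part (i). The function $\mu$ does not affect the background and is still at our disposal.\\

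We turn to linear perturbations, using the adiabatic and entropy decomposition of \cite{gordon} and the curved-space equations of, for example, \cite{hwang}. Scalar harmonics satisfy $-\nabla^2=n^2-1$ with $n\ge1$, and we write $k^2=n^2-4$. Let $\delta\Phi=qe+s\nu$ and
\[
u_{00}=-2A,\qquad u_{0i}=\nabla_iB,\qquad u_{ij}=-2\psi\gamma_{ij}+2\nabla_i\nabla_jE,\qquad \Sigma=E'-B .
\]
The comoving density perturbation is
\begin{equation}\label{D}
\mathcal D=a^2\delta\rho+3h\sigma'q=2P\big[(q/\sigma')'+hq/\sigma'-A\big]-2\sigma'\omega s .
\end{equation}
The linearized Einstein equations give
\begin{equation}\label{ein}
\psi'+hA+\Sigma=\tfrac12\sigma'q,\qquad \mathcal D=-2k^2(\psi+h\Sigma),\qquad \Sigma'+2h\Sigma=A-\psi,
\end{equation}
where the first two hold for $n\ge2$ and the last for $n\ge3$. Differentiating the last equation of \eqref{bg} gives $a^2V_{;e\nu}=-\omega'-2\omega\sigma''/\sigma'$. The normal component of the perturbed field equation then reads
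\[
s''+2hs'+(n^2-1+a^2V_{;\nu\nu}+\sigma'^2K-\omega^2)s=-2\omega\sigma'\big[(q/\sigma')'+hq/\sigma'-A\big].
\]
By \eqref{pot} and \eqref{D}, this is
\begin{equation}\label{ent}
s''+2hs'+(n^2-1+\mu)s=-2\omega\mathcal D/\sigma'\qquad(n\ge1).
\end{equation}
For $n\ge3$ we use the gauge $B=E=0$, in which $A=\psi$. With $\Psi=\psi$ and $\chi=q/\sigma'$ we obtain
\begin{equation}\label{sys}
\begin{aligned}
\Psi'+h\Psi&=P\chi,\\
\chi'+h\chi&=(1-k^2/P)\Psi+2\omega s/\sigma',\\
s''+2hs'+(k^2+3+\mu)s&=4k^2\omega\Psi/\sigma' .
\end{aligned}
\end{equation}

The two lowest harmonics need separate treatment. For $n=2$ we can set $q=\psi=E=0$. Then \eqref{ein} gives $\mathcal D=0$ and $B=hA$, and \eqref{D} gives $A=-2\omega s/\sigma'$. The only dynamical equation is \eqref{ent}, with zero right-hand side.

For $n=1$ we set $q=0$ and define $\chi=\psi'+hA=-a\,\delta H$ and $\Psi=\psi-h\chi$. The perturbed Friedmann equation is $\mathcal D=6\Psi$, so that $A=-3\Psi/P-2\omega s/\sigma'$. The perturbed equation for $\dot H$ is $\chi'+2h\chi=\psi-A$. Together with $h'=1+h^2-P$, these give \eqref{sys} again, now with $k^2=-3$.

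Tensor modes obey $t''+2ht'+(n^2-1)t=0$ with $n\ge3$. Vector modes are pure gauge. Indeed, for $u_{0i}=S_i$ and $u_{ij}=2\nabla_{(i}J_{j)}$ the momentum constraint is $(\nabla^2+2)(S-J')=0$. Thus $S=J'$ up to a Killing field, which is removed by a time-dependent rotation.

For each mode we collect the gauge-invariant variables in a vector $X$. For scalar modes with $n\ge3$ we take
\[
X=\big(k^2\Psi/\sqrt P,\ k\sqrt P\,\chi,\ ks,\ s'\big).
\]
For $n=1$ we take $(\Psi,\chi,s,s')$, for $n=2$ we take $(s,s')$, and for tensors we take $(\sqrt{n^2-1}\,t,t')$.

\begin{lemma}\label{modes}
The function $\mu$ can be chosen so that, for every sufficiently large $T$, all modes satisfy $|X(\eta)|\le Ce^{-c\eta}|X(0)|$ for $\eta\ge0$, with $C,c>0$ independent of $n$. In Case I one can take $\mu\equiv5$.
\end{lemma}

\begin{proof}
For $n\ge3$ the system \eqref{sys} becomes
\begin{equation}\label{X}
\begin{aligned}
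X_1'&=kX_2-(h+P'/2P)X_1,\\
X_2'&=-kX_1-(h-P'/2P)X_2+(P/k)X_1+\sqrt2\,\omega X_3,\\
X_3'&=kX_4,\\
X_4'&=-kX_3-2hX_4-(3+\mu)X_3/k+2\sqrt2\,\omega X_1 .
\end{aligned}
\end{equation}
The terms proportional to $k$ are antisymmetric, and the others are bounded uniformly in $n$. The tensor equation has the same structure. Hence the active stage amplifies $|X|$ by a factor bounded independently of $n$ and $T$.

In the coasting stage, eliminating $\chi$ gives
\begin{equation}\label{coast}
\begin{aligned}
\Psi''+2h_0\Psi'+(k^2-1)\Psi&=\sigma'\omega s,\\
s''+2h_0s'+(k^2+8)s&=4k^2\omega\Psi/\sigma' .
\end{aligned}
\end{equation}
For $n\ge3$ the vector $W=(2k\Psi/\sigma',s)$ therefore satisfies
\[
W''+2h_0W'+\mathsf MW=0,\qquad
\mathsf M=\begin{pmatrix}k^2-1&-2k\omega\\-2k\omega&k^2+8\end{pmatrix}.
\]
Since $\omega^2\le2$ and $k^2\ge5$, we have $\det\mathsf M\ge k^4-k^2-8>0$. Both eigenvalues of $\mathsf M$ are thus positive and comparable to $k^2$. These are damped oscillators with fixed friction and frequencies bounded below, so their energy decays exponentially, uniformly in $n$. That energy is uniformly equivalent to $|X|^2$. The tensor modes and the $n=2$ mode are also damped oscillators of this kind. For large $T$, one full period therefore reduces $|X|$ by at least a factor of two for all these modes.

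It remains to treat $n=1$. By \eqref{coast}, the coasting solutions proportional to $e^{\zeta\eta}$ satisfy
\[
(\zeta^2+2h_0\zeta-4)(\zeta^2+2h_0\zeta+5)+12\omega^2=0 .
\]
In Case I this is
\[
\zeta^4+4h_0\zeta^3+(4h_0^2+1)\zeta^2+2h_0\zeta+4=0 .
\]
The coefficients are positive, and the remaining Routh--Hurwitz condition is $32h_0^4-60h_0^2>0$. It holds because $h_0^2\ge3$. All four exponents have negative real part, so the one-period map is again a contraction for large $T$.

In Case II the exponents are $1$, $-4$ and $(-3\pm i\sqrt{11})/2$. In a real basis adapted to them, the one-period map is
\[
\operatorname{diag}\big(e^{T},\,e^{-4T},\,O(e^{-3T/2})\big)\,\mathsf Q ,
\]
where the last block is $2\times2$ and the matrix $\mathsf Q$ of the active stage is independent of $T$. Suppose that $\mathsf Q_{11}=0$. After the first coordinate is rescaled by $e^{-5T/4}$, every entry of the map is $O(e^{-T/4})$, and it is a contraction for large $T$. So it suffices to choose $\mu$ with $\mathsf Q_{11}=0$.

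Start from $\mu\equiv5$. Then $\mathsf Q_{11}=\ell(\eta)\cdot X(\eta)$, where $X$ is the solution equal to the first basis vector at $\eta=0$, and $\ell=(\ell_\Psi,\ell_\chi,\ell_s,\ell_{s'})$ is the adjoint solution equal to the first dual vector at $\eta=L_0$. The active arc is not straight, so $\omega\ne0$ on some open interval outside $I$. If $s$ vanished on a subinterval, \eqref{sys} would force $\Psi=0$ and then $\chi=0$, which is impossible. The adjoint equations include
\[
\ell_{s'}'=-\ell_s+2h\ell_{s'},\qquad \ell_s'=\mu\ell_{s'}-2\omega\ell_\chi/\sigma',\qquad \ell_\chi'=h\ell_\chi-P\ell_\Psi ,
\]
so $\ell_{s'}$ cannot vanish on a subinterval either. Hence $s\,\ell_{s'}\neq0$ at some time $\eta_1$ in this interval.

Add to $\mu$ a multiple of a smooth bump at $\eta_1$, with integral $j$. As the width tends to zero, its effect tends to the jump $s'\mapsto s'-js$, which changes $\mathsf Q_{11}$ by $-j\,s(\eta_1)\ell_{s'}(\eta_1)$. For a sufficiently narrow bump, $\mathsf Q_{11}$ therefore takes both signs as $j$ varies. By continuity it vanishes for some $j$.
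\end{proof}

To pass to the nonlinear equations we need a gauge in which coordinate perturbations decay as well. We use a wave gauge with source functions, as in \cite{ringstrom}. Write $U=(u,v)$ and $\|U\|_m=\|U\|_{H^m}+\|U'\|_{H^{m-1}}$. Define
\[
\tau=G(\Phi_0',v)/\sigma'^2,\qquad \tilde u=u-2h\tau\bar g ,
\]
and let $\Pi$ be the projection onto the $n=2$ scalar harmonics. With $\hat g=\bar g+u$, our gauge condition is $Z=0$, where
\begin{equation}\label{gauge}
\begin{gathered}
Z_\alpha=\hat g_{\alpha\beta}\hat g^{\mu\nu}\big(\Gamma(\hat g)-\Gamma(\bar g)\big)^\beta_{\mu\nu}-F_\alpha,\\
F_0=(h+1)\tilde u_{00}-2(h'+1)\tau,\qquad F_i=2\tilde u_{0i}-\tfrac12\nabla_i\Pi(\gamma^{jl}\tilde u_{jl}).
\end{gathered}
\end{equation}
Its linearization is $Z^{\rm lin}_\alpha=\bar\nabla^\mu u_{\mu\alpha}-\frac12\bar\nabla_\alpha\operatorname{tr}u-F_\alpha$.

\begin{lemma}\label{lin}
There are $m_0\ge4$ and $C,c>0$ such that every smooth solution of the linearized Einstein--scalar field equations with $Z^{\rm lin}=0$ satisfies $\|U(\eta)\|_4\le Ce^{-c\eta}\|U(0)\|_{m_0}$.
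\end{lemma}

\begin{proof}
Write $U=U_*+U_\xi$. Here $U_*$ is the sum of the tensor modes and of the scalar modes in the gauges chosen above. The remainder is generated by a vector field $\xi$, with time component $f$:
\[
U_\xi=\big(\mathcal L_\xi\bar g+2hf\bar g,\ f\Phi_0'\big).
\]
In each mode, $X$ is linear in $(U,U')$ and $(U_*,U_*')$ is linear in $X$, with coefficients bounded by a fixed power of $n$. By Lemma~\ref{modes}, $U_*$ decays exponentially in each Sobolev norm, with a fixed loss of derivatives.

For $U_\xi$ we have $\tau=f$, $\tilde u_{00}=-2f'$, $\tilde u_{0i}=\xi_i'-\nabla_if$ and $\tilde u_{ij}=2\nabla_{(i}\xi_{j)}$. We may set the Killing part of $\xi_i$ to zero at $\eta=0$. These relations then bound the initial values of $\xi$ and $\xi'$ by those of $U-U_*$. Substituting them into $Z^{\rm lin}(U_\xi)=-Z^{\rm lin}(U_*)$ gives
\begin{align*}
f''+2f'+(2-\nabla^2)f&=-Z^{\rm lin}_0(U_*),\\
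\xi_i''+2\xi_i'+\mathcal O\xi_i&=2(1-h)\nabla_if+Z^{\rm lin}_i(U_*),
\end{align*}
where $\mathcal O\xi_i=-(\nabla^2+2)\xi_i-\nabla_i\Pi(\nabla^j\xi_j)$. The eigenvalues of $\mathcal O$ are $n^2-4$ on divergence-free fields ($n\ge2$), $n^2-5$ on gradients with $n\ge3$, and $2$ on gradients with $n=2$. Thus $\mathcal O$ vanishes on Killing fields and is at least $2$ on their orthogonal complement.

The first equation is a damped wave equation with an exponentially decaying source, so $f$ decays exponentially. The second then gives the same for the non-Killing part of $\xi_i$ and for the time derivative of its Killing part. Only these quantities enter $U_\xi$.
\end{proof}

The loss of derivatives in Lemma~\ref{lin} is harmless if high derivatives grow at a rate independent of their order. Deducing nonlinear stability from linear decay with such a loss is an established strategy, used for instance in \cite{hv}. In our setting interpolation suffices.

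\begin{proof}[Proof of part \emph{(ii)}]
Consider the scalar field equations together with
\[
R_{\alpha\beta}-\nabla_{(\alpha}Z_{\beta)}=G_{IJ}\partial_\alpha\Phi^I\partial_\beta\Phi^J+Vg_{\alpha\beta}.
\]
This is a quasilinear wave system for $U$ with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu U$. By \eqref{sym} its coefficients are $L$-periodic. The projection $\Pi$ enters only through smoothing lower-order terms, so the usual local existence and continuation theory applies \cite{ringstrombook}. At $\eta=0$ we set $u_{0\alpha}=0$ and determine $u_{0\alpha}'$ from $Z=0$. The constraints then give $Z'=0$, and the Bianchi identity gives a homogeneous wave equation for $Z$. Hence $Z\equiv0$, and the Einstein equations hold. The same argument applies to the linearized system.

We first bound high derivatives. Express tensors in a left-invariant frame on $S^3$ and differentiate along the right-invariant Killing fields. These derivatives commute with the linear part of the system, including $\Pi$, so they all obey the same linear energy inequality. The standard product and commutator estimates bound the nonlinear contribution to the growth of the order-$m$ energy by $C_m\|U\|_4\|U\|_m^2$. There is therefore a constant $\Lambda>0$, \emph{independent of} $m\ge4$, such that
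\begin{equation}\label{high}
\|U(\eta)\|_m\le C_me^{\Lambda(\eta-\eta_0)}\|U(\eta_0)\|_m\qquad(\eta\ge\eta_0)
\end{equation}
as long as $\|U\|_4$ stays below a threshold depending on $m$.

Let $U_j$ be the Cauchy data at $\eta=jL$, and let $\mathcal S$ be the one-period map of the linearized wave system. Let $\mathcal K$ be the space of smooth data satisfying the linearized constraints and $Z^{\rm lin}=0$. The map $\mathcal S$ preserves $\mathcal K$, and Lemma~\ref{lin} gives
\begin{equation}\label{decay}
\|\mathcal S^j\tilde U\|_4\le C\vartheta^j\|\tilde U\|_{m_0}\qquad(\tilde U\in\mathcal K),\qquad \vartheta=e^{-cL}<1 .
\end{equation}
We claim that, when $\|U_j\|_{m_0+2}$ is small, there is $\tilde U_j\in\mathcal K$ with
\begin{equation}\label{quad}
\|U_j-\tilde U_j\|_{m_0}+\|U_{j+1}-\mathcal SU_j\|_{m_0}\le C\|U_j\|_{m_0+2}^2 .
\end{equation}
The second term is bounded by Duhamel's formula and \eqref{high}. For the first, $U_j$ satisfies the nonlinear constraints and gauge condition, so it violates the linearized ones only by quadratic terms. We remove these residuals in turn.

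The momentum residual is the divergence of a symmetric tensor and is therefore orthogonal to Killing fields. Adding $2f\gamma_{ij}+2\nabla_{(i}J_{j)}$ to $u_{ij}'$, with $J$ divergence-free, changes it by $-2\nabla_if+\frac12(\nabla^2+2)J_i$. This cancels it for suitable $f$ and $J$. Since $\sigma'>0$, the Hamiltonian residual is next cancelled by changing $v'$ along $e$, which does not affect the momentum constraint. Finally $Z^{\rm lin}$ is cancelled by changing $u_{0\alpha}'$, which affects neither constraint. Each correction is bounded by the residuals in $H^{m_0-1}$, and \eqref{quad} follows.

Now choose $m_*>m_0+2$ so large that $\alpha=(m_0-2)/(m_*-4)$ satisfies
\[
\vartheta_1:=\big(\vartheta^{1-\alpha}e^{\alpha\Lambda L}\big)^2<\vartheta .
\]
This is possible because $\Lambda$ does not depend on $m_*$. Suppose that $\|U_j\|_4\le M\delta\vartheta^j$ for $j\le i$, where $M\ge1$. For small $\delta$ the solution extends to $\eta=(i+1)L$, with $\|U_{i+1}\|_4\le CM\delta\vartheta^i$, and \eqref{high} holds with $m=m_*$. Interpolation between the orders $4$ and $m_*$ gives
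\[
\|U_j\|_{m_0+2}^2\le CM^2\delta^2\vartheta_1^j\qquad(j\le i+1).
\]
By \eqref{quad}, the remainders $R_j=\tilde U_{j+1}-\mathcal S\tilde U_j$, which lie in $\mathcal K$, satisfy $\|R_j\|_{m_0}\le CM^2\delta^2\vartheta_1^j$. Applying \eqref{decay} to
\[
\tilde U_{i+1}=\mathcal S^{i+1}\tilde U_0+\sum_{j=0}^i\mathcal S^{i-j}R_j
\]
and using $\vartheta_1<\vartheta$, we find
\[
\|U_{i+1}\|_4\le(C_0+CM^2\delta)\,\delta\,\vartheta^{i+1},
\]
with $C_0$ and $C$ independent of $M$, $\delta$ and $i$. Enlarge $C_0$ so that $C_0\ge1$ and $\|U_0\|_4\le C_0\delta$, take $M=2C_0$, and then take $\delta_0$ small. The induction closes. The solution is global and $\|U(\eta)\|_4\le C\delta e^{-c\eta}$. Sobolev embedding and the wave equation give the $C^2$ bound.

For completeness, consider a future-inextendible causal geodesic with affine parameter $\varsigma$, and put $\mathcal E=a^2d\eta/d\varsigma$. The slices are compact, so $\eta\to\infty$ along it. The symbols $\Gamma^0_{\mu\nu}(\bar g)$ vanish, so the geodesic equation gives
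\[
|(\mathcal E^2)'|\le Ce^{-c\eta}\mathcal E^2+Ca^2 .
\]
Since $a(\eta+L)=\lambda a(\eta)$ with $\lambda>1$, we have $\int_0^\eta a^2\le Ca(\eta)^2$. Gr\"onwall's inequality yields $\mathcal E\le Ca$. Hence $d\varsigma\ge C^{-1}a\,d\eta$, whose integral diverges.
\end{proof}

Stability does not depend on the exact values in \eqref{pot}. The one-period map for $n=1$ is the derivative of the homogeneous return map, taken modulo the symmetry \eqref{sym}. The cycle therefore persists under smooth periodic changes of $\lambda^{2x/\Delta}V$ that are small in $C^2$. Such a change alters the bounded terms of \eqref{X} by an amount that is small uniformly in $n$. A small change of period affects $|X|$ only by a factor close to one, because the large terms are antisymmetric. So the decay in Lemma~\ref{modes} persists, and with it part (ii). In Case II the allowed range of $\mu$ may be very narrow. In Case I no adjustment of $\mu$ is needed, because the kinetic coupling lets the coasting stage damp every mode.

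Matter and radiation can be restored at the homogeneous level. Choose $\beta=\lambda^{-\phi/\Delta}$. Their contributions to the first equation of \eqref{bg} are proportional to $\beta/a$ and $a^{-2}$, and both are multiplied by $\lambda^{-2}$ in each cycle. The derivative of the return map becomes block triangular, with two new multipliers equal to $\lambda^{-2}$, so the cycle still attracts. The scale factor $a\beta$ seen by matter is then exactly periodic. A similar dependence of cycle growth on the conformal frame occurs in \cite{bars}.

It is natural to ask whether a stable cycle could be exactly periodic in the Einstein frame, or could use one field only. Neither is possible in the following class.

\begin{proposition}
Let $V>0$ satisfy \eqref{sym} for some $\lambda>0$. Consider a solution of \eqref{bg} with $\sigma'>0$, $a(\eta+L)=\lambda a(\eta)$ and $\Phi_0(\eta+L)=\Phi_0(\eta)+(\Delta,0)$. If its homogeneous linear perturbations decay, then $\lambda>1$ and $\omega\not\equiv0$. Every such solution with a single scalar field is linearly unstable.
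\end{proposition}

\begin{proof}
For $n=1$ the coefficient matrix of \eqref{sys} has trace $-4h$. The one-period map therefore has determinant $\lambda^{-4}$, and decay requires $\lambda>1$. If $\omega\equiv0$, or if there is only one field, the pair $(\Psi,\chi)$ evolves by itself. Put $Y=\sqrt{1+h^2}\,\chi+h\Psi/\sqrt{1+h^2}$. Then
\[
\Psi'=-(1+\epsilon)h\Psi+\epsilon\sqrt{1+h^2}\,Y,\qquad
Y'=\frac{(3-\epsilon)(1+\epsilon)}{\epsilon\sqrt{1+h^2}}\,\Psi .
\]
Since $0<\epsilon<3$, both off-diagonal coefficients are positive. The one-period map has positive entries, so it has a positive eigenvector by the Perron--Frobenius theorem. Along the corresponding solution $Y$ increases strictly, and the eigenvalue exceeds $1$.
\end{proof}

We come finally to the primordial spectrum. Let $N$ count e-foldings from the bounce, fix any $N_e>0$, and prescribe, in the manner of \cite{mukhanov},
\[
\epsilon(N)=\frac{3}{4\,(N_e-N+\sqrt3/2)^2},\qquad 0\le N\le N_e .
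\]
The equation $N''=(1-\epsilon)(1+N'^2)$, started from $N=N'=0$, gives a smooth bounce with $1+h^2=\exp\big(2\int_0^N(1-\epsilon)\,dN\big)$. Acceleration lasts for exactly $N_e$ e-foldings and ends when $\epsilon=1$. This is a history, and it can be continued through decelerating stages in which the observable modes re-enter the horizon. The Theorem places it in every cycle of a stable universe.

Throughout the history $\omega=0$, so the entropy mode decouples exactly in \eqref{sys}, and the single-field calculation applies. Suppose that the observable modes start in the adiabatic vacuum and leave the horizon after the curvature has been diluted. The usual slow-roll approximation then gives
\begin{equation}
n_s\simeq1-2\epsilon-\frac{d\ln\epsilon}{dN}\simeq1-\frac{2}{N_{\rm CMB}},\qquad r\simeq16\epsilon\simeq\frac{12}{N_{\rm CMB}^2},
\end{equation}
where $N_{\rm CMB}$ is the number of e-foldings between horizon exit and the end of inflation. The value quoted in \cite{kkn} is thus realized in each cycle. It is not forced by cyclicity. Replacing the exponent $2$ in $\epsilon(N)$ by any $p>1$ gives $n_s\simeq1-p/N_{\rm CMB}$ on an equally stable cycle. The vacuum state and the slow-roll approximation are used only for these spectral formulas, and play no part in the Theorem.

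The result has limitations. The potential is reconstructed from the desired history and is not derived from microphysics, and the basin of attraction may be very small. Inhomogeneous fluids, reheating and quantum fluctuations lie outside the stability proof. The energy density in Planck units falls by $\lambda^{-2}$ per cycle, so the tilt repeats but the observed amplitude can be matched in only one cycle. The Einstein-frame metric is past incomplete, as expected for growing cycles \cite{kinney}, although the periodic metric seen by matter is complete.

Within these limits, two scalar fields and Einstein's equations suffice for a universe that bounces and inflates without end, and that returns to its cycle after any sufficiently small classical disturbance. It does so by growing while keeping its shape, like the logarithmic spiral for which Jacob Bernoulli chose the motto \emph{Eadem mutata resurgo}: though changed, I rise again the same.

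\end{document}
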